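\documentclass[11pt]{amsart}
\usepackage[textheight=600pt,textwidth=445pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\Mod}{Mod(S\smallsetminus P,\partial S)}

\begin{document}

\title{The twisting threshold for the transverse invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

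\begin{abstract}
Let $K$ be a braid about an open book with connected binding, and let $c$ be its fractional Dehn twist coefficient. Tovstopyat-Nelip, extending work of Plamenevskaya, proved that the transverse invariant $\widehat{t}(K)$ is nonzero when $c>1$. We prove that $c\ge 1$ suffices, unless $c=1$ and the outermost Nielsen--Thurston piece of the monodromy is an unmarked pair of pants. The exception is necessary: we find a classical $4$-braid with $c=1$ and vanishing invariant, which also answers a question of Plamenevskaya. We further show that $c>k$ prevents $U^{k-1}t^-(K)$ from being divisible by $U^k$, and we strengthen in the same way the nonvanishing theorem for a braid together with its axis. As an application, $sl=2\tau-1$ for every knot which is the closure of an $n$-braid with $c>n-2$, $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

Transverse links with the same classical invariants are often told apart by showing that an invariant in knot Floer homology vanishes for one and not for the other. It is therefore useful to decide vanishing directly from a braid representative. This paper determines how much boundary twisting is needed to rule it out.

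Let $(B,\pi)$ be an open book with page $S$ supporting $(Y,\xi)$. A link $K$ braided about it is transverse to $\xi$, and is the closure of a \emph{pointed monodromy} $g\in\Mod$, where $P=K\cap S$. Baldwin, Vela-Vick and V\'ertesi \cite{BVV} associate to $K$ the BRAID invariants
\[
\widehat{t}(K)\in\widehat{HFK}(-Y,K),\qquad t^-(K)\in HFK^-(-Y,K),
\]
and identify them with the LOSS invariants \cite{LOSS} and the GRID invariants $\widehat\theta,\theta^-$ \cite{OST}. When $\partial S$ is connected we write $c(g)$ for the fractional Dehn twist coefficient of $g$. Our starting point is the following.

\begin{theorem}[Tovstopyat-Nelip \cite{TN}]\label{thm:old}
Let $K$ be the closure of $g$.
\begin{enumerate}
\item $\widehat t(B\cup K)\neq0$.
\item If $B$ is connected, $P\ne\emptyset$ and $c(g)>1$, then $\widehat t(K)\ne0$.
\end{enumerate}
\end{theorem}

For classical braids, (2) is due to Plamenevskaya \cite{Pla}. When $B$ is connected, the link in (1) is itself a braid with coefficient exactly $1$, so one may hope that both parts are instances of a theorem with hypothesis $c(g)\ge1$. We show that this is so, with one exception. Cut $S$ along the canonical reduction system of $g$, and call the component containing $\partial S$ the \emph{outer piece} of $g$.

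\begin{theorem}\label{thm:main}
Let $K$ be the closure of $g\in\Mod$, with $\partial S$ connected and $P\neq\emptyset$. If $c(g)\ge1$, then
\[\widehat t(K)\ne0,\]
except possibly when $c(g)=1$ and the outer piece of $g$ is a pair of pants without marked points.
\end{theorem}

The exception cannot be removed, even for classical braids.

\begin{theorem}\label{thm:example}
For every $n\ge4$ there is an $n$-braid $g$ with $c(g)=1$ whose closure has $\widehat\theta=0$. For $n=4$ one may take $g=\Delta^2\sigma_1^{-8}\sigma_3^{-8}$, and every braid representative of the resulting transverse link is right-veering.
\end{theorem}

Thus the bound in Theorem \ref{thm:old}(2) is the best that depends on $c(g)$ alone. Plamenevskaya asked whether $\widehat\theta$ is nonzero for every transverse link all of whose braid representatives are right-veering \cite[Section 1]{Pla}. Theorem \ref{thm:example} shows that it is not.

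Theorem \ref{thm:main} has two close antecedents. Honda, Kazez and Mati\'c \cite{HKM2} proved that a pseudo-Anosov open book with connected binding and coefficient at least $1$ supports a weakly fillable contact structure. Also, the proofs in \cite{Pla,TN} only need one arc from $\partial S$ to $P$ which is turned by at least a full twist, and such an arc is easy to find when the outer piece is pseudo-Anosov. The new case is the one in which no such arc exists. There we trade the marked points for genus, and use a Legendrian representative of the binding of an auxiliary open book.

We next ask what further twisting gives. Let $B_k$ be the braid obtained by replacing each component of $B$ with a curve that runs $k$ times along it and once around it. Then $B_1$ is transversely isotopic to $B$. Let $\mathfrak m$ be the ideal generated by the $U$-variables.

\begin{theorem}\label{thm:powers}
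Let $K$ be the closure of $g$, and let $k\ge1$ be an integer. Suppose that either
\begin{enumerate}
\item $L=B_k\cup K$, where $B$ may be disconnected and $K$ may be empty, or
\item $L=K\neq\emptyset$, the binding is connected, and $c(g)>k$.
\end{enumerate}
Then $\widehat t(L)\neq0$, and for every monomial $u$ of degree $k-1$ in the $U$-variables,
\[
u\cdot t^-(L)\notin\mathfrak m^k\,HFK^-(-Y,L).
\]
\end{theorem}

The case $k=1$ is Theorem \ref{thm:old}, and our proof of (1) is new even then. The exponent in (1) is optimal (Remark \ref{rem:optimal}). Part (1) should be compared with Truong's examples of cables of fibered knots in $S^3$ whose contact classes survive through many filtration levels \cite{Tru}. Part (2) sharpens the non-looseness result \cite[Corollary 1.4]{TN}.

\begin{corollary}\label{cor:loose}
If the binding is connected, $c(g)>k$, and $K$ is a null-homologous knot, then $K$ remains non-loose after $k-1$ transverse stabilizations.
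\end{corollary}

For classical braids the same method controls the concordance invariant $\tau$. Let $wr(g)$ denote the exponent sum.

\begin{theorem}\label{thm:tau}
Let $n\ge3$, and suppose the closure $K$ of $g\in B_n$ is a knot. If $c(g)>k$ for an integer $k\ge1$, then
\[
0\le 2\tau(K)-1-sl(K)\le 2\max\{0,n-2-k\}.
\]
In particular, $2\tau(K)=wr(g)-n+1$ whenever $c(g)>n-2$.
\end{theorem}

In Theorem \ref{thm:tau} and its proof, $B_n$ is the braid group. The lower bound is the usual Bennequin inequality for $\tau$. For comparison, Feller and Hubbard \cite{FH} showed that an $n$-braid with $c(g)>n-1$ realizes the braid index.

We make no claim about braids with $c(g)<1$, and we do not determine exactly which of the exceptional monodromies have vanishing invariant.

\section{Preliminaries}

We work over $\F=\mathbb Z/2$. The surface $S$ is compact, connected and oriented, with nonempty boundary, and $P$ consists of $n\ge1$ interior points. The right-handed Dehn twist about $\delta$ is $T_\delta$, and $T$ is the product of the right-handed twists about the components of $\partial S$.

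\subsection{The BRAID invariant}

A \emph{basis} is a collection of disjoint properly embedded arcs $a_i$ cutting $S$ into $n$ discs, each with one marked point. Push the ends of $a_i$ along the oriented boundary to get an arc $b_i$ meeting $a_i$ once. The diagram $\mathcal H_g=(\Sigma,\bb,\ba,\w,\z)$ has $\Sigma=S_{1/2}\cup-S_0$ and
\[
\alpha_i=a_i\times\{0,\tfrac12\},\quad \beta_i=b_i\times\{\tfrac12\}\cup g(b_i)\times\{0\},\quad \w=P\times\{\tfrac12\},\quad \z=P\times\{0\}.
\]
We describe curves in $S_0$ using the orientation of $S$. Let $x_i$ be the point of $\alpha_i\cap\beta_i$ in $S_{1/2}$, and let $\x=\{x_i\}$.

All of our domains have multiplicity zero on $\w$. A domain is \emph{positive} if it has no negative multiplicity. The point $x_i$ is a vertex of two \emph{strips} in $S_{1/2}$ between $a_i$ and $b_i$, and every region of $S_{1/2}$ which is not a strip meets $\w$. If a domain from $\y$ to $\y'$ has multiplicities $m_i^\pm$ on these strips, then
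\begin{equation}\label{eq:strips}
m_i^++m_i^-=|\{x_i\}\cap\y'|-|\{x_i\}\cap\y|.
\end{equation}
It follows that $\x$ is a cycle and that the diagram is weakly admissible. In particular it has only finitely many positive domains.

Let $C(g)$ be the complex over $\F[U]$ obtained from $CFK^-(\mathcal H_g)$ by identifying all the variables, so that a domain $D$ has weight $U^{n_\z(D)}$. The cycle $\x$ represents $t^-(K)$ in $CFK^-(\mathcal H_g)$. It is nonzero in the homology of $C(g)/U=\widetilde{CFK}(\mathcal H_g)$ if and only if $\widehat t(K)\ne0$ \cite[Lemma 2.2]{TN}. We will study the condition
\begin{equation}\tag{$*_k$}
U^{k-1}\x\text{ is not a boundary in }C(g)/U^k.
\end{equation}
It implies both conclusions of Theorem \ref{thm:powers}, because of the chain maps $CFK^-(\mathcal H_g)\to C(g)/U^k$ and $U^{k-1}\colon C(g)/U\to C(g)/U^k$.

Changes of basis and isotopies of $g$ induce homotopy equivalences preserving $\x$ \cite[Section 3]{BVV}, \cite{HKM3}. The proof that $\x$ is preserved uses only the basepoints $\w$. So we may also ignore some points of $\z$, and then isotopies are allowed to cross those points.

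\subsection{Elementary twists and comultiplication}

An \emph{elementary twist} is a right-handed half twist about an arc joining two marked points, or a right-handed Dehn twist about a curve which is nonzero in $H_1(S)$. These generate $\Mod$ as a group, by the Birman exact sequence \cite{FM}. A \emph{cocycle} on a complex $C$ is an $\F[U]$-linear map $\epsilon\colon C\to\F[U]$ with $\epsilon\circ\partial=0$.

Given $f$ and $g$, push $b_i$ off once more to get $c_i$, and put $\gamma_i=c_i\times\{\frac12\}\cup fg(c_i)\times\{0\}$. Counting holomorphic triangles which miss $\w$, with weight $U^{n_\z}$, gives a chain map
\[
\mu\colon C(fg)\to C(g)\otimes_{\F[U]}C(f),\qquad \mu(\x)=\x\otimes\x.
\]
This is \cite[Section 3]{TN}, which adapts \cite{Bal}.

\begin{lemma}\label{lem:mono}
If $f$ is the identity or an elementary twist, then $C(f)$ has a cocycle $\epsilon$ with $\epsilon(\x)=1$. Hence $\Phi=(1\otimes\epsilon)\mu\colon C(fg)\to C(g)$ is a chain map with $\Phi(\x)=\x$.
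\end{lemma}

\begin{proof}
As in \cite[Proposition 2.7]{TN}, choose a basis meeting the twisting arc or curve in a single point. The regions missing $\w$ are then pairs of bigons from a point of $\alpha_i\cap\beta_i$ to $x_i$. The two bigons of a pair contain the same number of points of $\z$, namely zero or one. So $\partial=0$, and we let $\epsilon$ be the coefficient of $\x$. The existence of $\epsilon$ does not depend on the diagram.
\end{proof}

\subsection{Right-veering mapping classes and the fractional Dehn twist coefficient}

A \emph{spoke} is an embedded arc from $\partial S$ to $P$ whose interior misses both. For spokes with the same initial point, $e\le e'$ means that $e'$ is isotopic to $e$ or lies to its right. In this subsection $\partial S$ is connected. We use three known facts.
\begin{enumerate}
\item[(F1)] $c(T^kh)=k+c(h)$, and $h$ is right-veering if $c(h)>0$ \cite[Lemma 2.3]{TN}.
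\item[(F2)] A pseudo-Anosov class with $c(h)=0$ is not right-veering \cite[Proposition 3.1]{HKM1}. (To allow marked points, pass to a power and replace them by holes.)
\item[(F3)] The notion of right-veering is the same whether it is tested on arcs with both ends on $\partial S$, on spokes, or on both \cite{IK}.
\end{enumerate}

Call $g$ \emph{$k$-twisting} if $T^k(e)\le g(e)$ for some spoke $e$. By (F1) and (F3), this holds whenever $c(g)>k$. The next lemma is essentially contained in \cite[Section 5]{TN}.

\begin{lemma}\label{lem:factor}
If $g$ is $k$-twisting, then $g=fT^kh$, where $f$ is a product of elementary twists and $h$ fixes a spoke.
\end{lemma}

\begin{proof}
By \cite[Lemma 5.3]{TN} there are spokes $T^k(e)=e_0\le\dots\le e_m=g(e)$ such that consecutive ones have disjoint interiors. We may take them to be distinct. By \cite[Lemma 5.1]{TN}, $e_i$ is carried to $e_{i+1}$ by a right-handed half twist if their endpoints differ. Otherwise it is carried there by a right-handed Dehn twist about a curve parallel to the loop $e_i\cup e_{i+1}$.

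If this loop separates $S$, the region between $e_i$ and $e_{i+1}$ contains a marked point or has positive genus. Insert into the sequence a spoke in this region which ends at that marked point, or which does not separate the region. Now all the twists are elementary. Their product $f$ satisfies $fT^k(e)=g(e)$, so $h=T^{-k}f^{-1}g$ fixes $e$.
\end{proof}

\section{The transverse invariant of a braid and a cable of its axis}\label{sec:cable}

In this section $\partial S$ may be disconnected.

\begin{proposition}\label{prop:model}
Let $e$ be a union of disjoint spokes, one starting on each component of $\partial S$. If $h$ fixes each of them, then $T^kh$ satisfies $(*_k)$.
\end{proposition}

There are three steps. We define a quotient $Q(h)$ of $C(T^kh)/U^k$, we show that $U^{k-1}\x$ survives in it for one particular $h$, and we show that it does not depend on $h$.

Let $P_0=P\cap e$, let $N$ be a regular neighborhood of $\partial S\cup e$, and represent $h$ by a map supported in $S'=\overline{S\sm N}$. Let $N_0\subset N$ be a collar of $\partial S$ missing $P_0$, and let $T^k$ be supported in $N_0$. Choose the arcs $a_i$, $b_i$, $c_i$ disjoint from $e$, and arrange that they and $e$ are radial in $N_0$. In the diagram for $T^kh$, each $\beta_i$ meets $N_0\subset S_0$ in two spirals. Each spiral crosses $e$ exactly $k$ times, and $\beta_i$ meets $e$ nowhere else.

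Define a function $A$ on $\beta_i\sm e$ as follows. It is $0$ in $S_{1/2}$ and $k$ in $S_0\sm N_0$. At a point of a spiral, it is the number of crossings with $e$ between $\partial S$ and that point. For a generator put $A(\y)=\sum_{y\in\y}A(y)\ge0$.

\begin{lemma}\label{lem:A}
A domain $D$ from $\y$ to $\y'$ has total multiplicity $A(\y)-A(\y')$ at $P_0\times\{0\}$.
\end{lemma}

\begin{proof}
The multiplicity is zero where $e$ meets $\partial S$, and $e$ misses $\ba$. So the total multiplicity at $P_0$ is the intersection number of $e$ with the $\bb$-part of $\partial D$. Up to a universal sign this is $A(\y)-A(\y')$. To fix the sign, note that a domain ending at $x_i$ and covering a strip lies to the left of $\beta_i$ as this curve runs into $S_0$. The spiral turns right, so its left side faces the interior of $S$, and the multiplicity increases as $e$ crosses it inwards.
\end{proof}

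Consequently the $\F$-span $J$ of the elements $U^j\y$ with $j+A(\y)\ge k$ is a subcomplex containing $U^kC(T^kh)$. Set
\[
Q(h)=C(T^kh)/J.
\]
Call $\y$ \emph{shallow} if $A(\y)<k$. Every component of a shallow generator lies in $S_{1/2}$ or in $N_0$. So the vector space $Q(h)$ does not depend on $h$.

Let $C'(T^kh)$ be the complex in which the points of $P_0\times\{0\}$ are ignored. By Lemma \ref{lem:A}, a cocycle $\epsilon'$ on $C'(T^kh)$ gives a cocycle on $C(T^kh)$ by the formula
\begin{equation}\label{eq:lift}
\epsilon(\y)=U^{A(\y)}\epsilon'(\y).
\end{equation}

\begin{lemma}\label{lem:reference}
Let $h_0$ consist of $k$ left-handed twists about each component of $\partial S'$. Then $U^{k-1}\x$ is not a boundary in $Q(h_0)$.
\end{lemma}

\begin{proof}
Once $P_0$ is ignored, $T^kh_0$ is isotopic to the identity. The complex $C'(\mathrm{id})$ has zero differential, so $C'(T^kh_0)$ has a cocycle with $\epsilon'(\x)=1$. The cocycle \eqref{eq:lift} maps $J$ into $U^k\F[U]$ and maps $U^{k-1}\x$ to $U^{k-1}$.
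\end{proof}

The last step is a variant of the small-triangle arguments of Ozsv\'ath and Szab\'o \cite[Section 9]{OS1}.

\begin{lemma}\label{lem:independent}
If $f$ is an elementary twist of $S'$, then $\Phi$ induces an isomorphism of complexes $Q(fh)\to Q(h)$.
\end{lemma}

\begin{proof}
Note that $f$ is also elementary in $S$, and commutes with $T$. In the triple diagram defining $\Phi$, the curves $\beta_i$ and $\gamma_i$ cross at one point $v_i\in S_{1/2}$ and are parallel and disjoint in $N_0$. They cobound two thin \emph{bands}. Each band starts at $v_i$, crosses $\partial S$, and spirals to the inner boundary of $N_0$.

Define $A$ on $\bg$ as on $\bb$. The two functions agree on $\bb\cap\bg$. The proof of Lemma \ref{lem:A} then shows that a triangle from $\y$ to $\y'\otimes\vv$ has total multiplicity $A(\y)-A(\y')$ at $P_0$. So $\Phi$ descends to a map $Q(fh)\to Q(h)$.

Each arc of $\ba$ crossing a band joins a point of $\gamma_i$ to a point of $\beta_i$, and this identifies the shallow generators of the two diagrams. For shallow $\y$, let $\Theta_\y$ be the union over $i$ of the part of a band between $v_i$ and the $\ba$-arc through the component of $\y$ on $\gamma_i$. This is a disjoint union of embedded triangles from $\y$ to $\y\otimes\x$. It misses $\z$ and has a unique holomorphic representative. Hence $\Phi=\mathrm{id}+\Psi$, where $\Psi(\y)$ counts positive domains other than $\Theta_\y$. It suffices to prove that $\Psi$ is nilpotent.

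If it is not, there are shallow generators $\y_1,\dots,\y_r,\y_{r+1}=\y_1$ and positive domains $D_j\ne\Theta_{\y_j}$ from $\y_j$ to $\y_{j+1}\otimes\vv_j$. Put
\[
E=\sum_{j=1}^r(D_j-\Theta_{\y_j}).
\]
Then $E$ is nonnegative outside the bands, and also at their inner ends. The $\ba$-part of $\partial E$ is a cycle $\sum u_i\alpha_i$. On the two short intervals of $\partial S$ between $a_i$ and $b_i$, the multiplicities of $E$ are $u_i$ and $-u_i$. These intervals lie outside the bands, so $u_i=0$.

Thus $E$ has no boundary on $\ba$. It is therefore constant on the two bands at $v_i$, with values $m_i^\pm\ge0$, and it vanishes on the other two quadrants at $v_i$. Counting corners at $v_i$ gives
\[
m_i^++m_i^-=\#\{j: v_i\in\vv_j\}-r\le0.
\]
So $m_i^\pm=0$ for all $i$, and $\vv_j=\x$ for all $j$. Now $\partial E$ is a combination of whole $\bb$- and $\bg$-curves, and $E$ vanishes near every $v_i$. Hence $E=0$.

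It follows that each $D_j$ is supported in the bands and vanishes at their inner ends. Its multiplicity along a band equals, up to sign, the coefficient of the adjacent arc of $\gamma_i$ in $\partial D_j$. That coefficient changes only at $v_i$ and at the component of $\y_j$. This forces $D_j=\Theta_{\y_j}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:model}]
One passes from $h_0$ to $h$ by composing with elementary twists of $S'$ and their inverses. Since $\Phi(\x)=\x$, Lemmas \ref{lem:reference} and \ref{lem:independent} show that $U^{k-1}\x$ is not a boundary in $Q(h)$, which is a quotient of $C(T^kh)/U^k$.
\end{proof}

\section{Proofs of Theorems \ref{thm:powers} and \ref{thm:tau}}

\begin{proposition}\label{prop:twisting}
If $\partial S$ is connected and $g$ is $k$-twisting, then $g$ satisfies $(*_k)$.
\end{proposition}

\begin{proof}
Lemmas \ref{lem:factor} and \ref{lem:mono} give an $\F[U]$-linear chain map $C(g)\to C(T^kh)$ preserving $\x$, where $h$ fixes a spoke. Apply Proposition \ref{prop:model}.
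\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:powers}]
Part (2) follows from Proposition \ref{prop:twisting}. The monodromy of $B_k\cup K$ is obtained from $g$ by adding a marked point near each boundary component and pushing it $k$ times around that component; see \cite[Section 2.6]{TN} for $k=1$. In the notation of Section \ref{sec:cable} it is $T^kh_0g$, with $g$ supported in $S'$. So (1) follows from Proposition \ref{prop:model}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:loose}]
A transverse stabilization multiplies $t^-$ by $U$, and $t^-$ vanishes for loose knots \cite{LOSS}. By Theorem \ref{thm:powers}, $U^{k-1}t^-(K)\neq0$.
\end{proof}

\begin{remark}\label{rem:optimal}
Let $B$ be connected and $K$ empty, and suppose the monodromy sends a non-separating arc $a_1$ to the left. With $\z$ ignored, $\x$ is a boundary in the subcomplex spanned by the generators containing $x_i$ for all $i\ne1$ \cite[Section 3]{HKM3}. This persists under isotopies in $S_0$, and these generators have $A\le k$. By Lemma \ref{lem:A}, $U^kt^-(B_k)=0$.
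\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:tau}]
For a transverse knot $K$ in the standard $S^3$ put $d(K)=\tau(K)-(sl(K)+1)/2$. Modulo torsion, $HFK^-(-S^3,K)$ is a copy of $\F[U]$ generated in Alexander grading $\tau(K)$. The class $t^-(K)$ is non-torsion, of grading $(sl(K)+1)/2$ \cite{OST,OSS}. So $d(K)\ge0$, and modulo torsion $t^-(K)$ is $U^{d(K)}$ times the generator. Every cocycle on $C(g)$ therefore sends $\x$ to a multiple of $U^{d(K)}$. By Lemmas \ref{lem:factor} and \ref{lem:mono}, it suffices to find a cocycle on $C(T^kh)$ sending $\x$ to $U^{\max\{0,n-2-k\}}$, where $h$ fixes a spoke $e$ ending at $p$.

We first claim that for any $h'\in B_{n-1}$ there is a cocycle on $C(h')$ sending $\x$ to $U^{n-2}$. By Lemma \ref{lem:mono} we may compose $h'$ with left-handed half twists, and so assume that its closure $K'$ is a knot. The inequality $d\ge0$ for the mirror braid gives $2\tau(K')\le wr(h')+n-2$, that is, $d(K')\le n-2$. The differences $U_i-U_j$ are null-homotopic, so $HFK^-(-S^3,K')\to H_*(C(h'))$ is a split injection. Hence some homomorphism $H_*(C(h'))\to\F[U]$ sends $[\x]$ to $U^{n-2}$. It comes from a cocycle by the universal coefficient theorem. This proves the claim.

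Use the diagram of Section \ref{sec:cable}, with $a_1$ cutting off a neighborhood of $e$. When $p$ is ignored, $T^kh$ is isotopic to a braid $h'\in B_{n-1}$ which is the identity near $a_1\cup e$. After this isotopy $\alpha_1$ and $\beta_1$ meet no other curve and bound two cancelling bigons. So $C'(T^kh)\simeq C(h')\oplus C(h')$, with $\x$ corresponding to $(\x,0)$. The claim gives a cocycle $\epsilon'$ on $C'(T^kh)$ with $\epsilon'(\x)=U^{n-2}$.

Let $A'(\y)$ be the total multiplicity at $(P\sm p)\times\{0\}$ of any domain from $\y$ to $\x$. This is a relative Alexander grading of a link in $S^3$, so it is well defined. Passing to a homogeneous component, we may assume that $\epsilon'(\y)\in\F\cdot U^{n-2+A'(\y)}$ for all $\y$.

If $\y$ is shallow, then $A'(\y)\ge0$. Indeed, $\Sigma$ is a sphere, so there is a domain from $\y$ to $\x$ whose $\bb$-boundary in $S_0$ consists of initial segments of spirals. Each $q\in P$ is the end of a spoke which is disjoint from the basis and radial in $N_0$. As in Lemma \ref{lem:A}, the multiplicity at $q$ is the number of times the segments cross this spoke.

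The cocycle \eqref{eq:lift} thus takes values divisible by $U^{n-2}$ on shallow generators, and divisible by $U^k$ on all others. Dividing it by $U^{\min\{k,n-2\}}$ gives the required cocycle.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Three lemmas deal with the monodromies which are not $1$-twisting. For an open book without marked points, let $(Y_\phi,\xi_\phi)$ be the supported contact manifold, and let $\widehat c(\xi_\phi)$ and $c^+(\xi_\phi)$ be its contact invariants \cite{OS3}. The first maps to the second.

Represent $g$ by a map which permutes small discs about the marked points. Let $S^*$ be obtained from $S$ by replacing each disc with a genus $m$ surface having one boundary component. Let $g^*$ be any extension of $g$ to $S^*$.

\begin{lemma}\label{lem:genus}
For all large $m$, if $\widehat c(\xi_{g^*})\ne0$ then $\widehat t(K)\ne0$.
\end{lemma}

\begin{proof}
Take $m$ so that every positive domain in $\mathcal H_g$ has Maslov index at most $2m$. The restriction of $g^*$ to a neighborhood $\mathcal N$ of $\bigcup a_i$ is a partial open book. It describes a compact submanifold of $(Y_{g^*},\xi_{g^*})$ with convex boundary. The sutured contact class of such a submanifold is nonzero whenever the ambient contact invariant is nonzero \cite[Theorem 4.5]{HKM4}.

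This class is represented by $\x$ in the sutured diagram obtained from $\mathcal H_g$ by deleting $S_{1/2}\sm\mathcal N$ and summing with a genus $m$ surface at each point of $\z$. The two diagrams have the same generators and the same domains. By Lipshitz's formula \cite{Lip}, the index of $D$ drops by $2m\,n_\z(D)$. So no domain meeting $\z$ contributes to the differential, and the sutured complex is $\widetilde{CFK}(\mathcal H_g)$.
\end{proof}

The next proof passes through the capped-off fibration. This device comes from the proof that strongly fillable structures have nonzero invariant \cite{Ghi}; compare also \cite{HM}.

\begin{lemma}\label{lem:legendrian}
Let $\psi$ be the monodromy of an open book of genus $G\ge2$ with connected binding. Suppose $Y_\psi$ carries a contact structure $\eta$ with $c^+(\eta)\neq0$, in which the binding is smoothly isotopic to a Legendrian knot with $tb=2$ and $|rot|=2G-3$ relative to the page. Then $c^+(\xi_{T\psi^{-1}})\ne0$.
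\end{lemma}

\begin{proof}
Write $Y'=Y_{T\psi^{-1}}$. Let $V\colon Y'\to Y_0'$ be the cobordism given by a page-framed $2$-handle along the binding, and let $\widehat F$ be the fiber of $Y_0'$. There are exactly two $Spin^C$ structures $\mathfrak t$ with $\langle c_1(\mathfrak t),\widehat F\rangle=\pm(2G-2)$ and $HF^+(\pm Y'_0,\mathfrak t)\ne0$. They are conjugate, and these groups are $\F$ \cite[Theorem 5.2]{OS2}. For one of the two, the map
\begin{equation}\label{eq:cap}
HF^+(-Y_0',\mathfrak t)\to HF^+(-Y')
\end{equation}
induced by $V$ sends the generator to $c^+(\xi_{T\psi^{-1}})$ \cite[Proposition 3.1]{OS3}. By conjugation invariance, it suffices to show that \eqref{eq:cap} is nonzero for either one. We use the formal properties of cobordism maps in \cite[Section 3]{OS4}.

Legendrian surgery on the given knot is $+1$ surgery on the binding. It produces a contact structure $\eta'$ on $Y_{T^{-1}\psi}=-Y'$. Turn the surgery cobordism upside down to get $W\colon Y'\to-Y_\psi$. Its canonical $Spin^C$ structure $\mathfrak k$ satisfies $\langle c_1(\mathfrak k),\widehat S\rangle=\pm(2G-3)$, where $\widehat S$ is the capped-off page. Put $\zeta=c^+(\eta')\in HF^+(Y')$. By \cite[Lemma 2.11]{Ghi},
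\[
F^+_{W,\mathfrak k}(\zeta)=c^+(\eta),\qquad F^+_{W,\mathfrak s}(\zeta)=0\quad\text{for }\mathfrak s\ne\mathfrak k.
\]

The blow-up $\widetilde W=W\#\overline{\mathbb{CP}}{}^2$ is built on $Y_\psi$ from a $0$-framed handle along the binding and a $(-1)$-framed handle along its meridian. The second handle, turned upside down, is $V$. So $\widetilde W$ is a composite
\[
Y'\xrightarrow{\ V\ }Y_0'\xrightarrow{\ V'\ }-Y_\psi,
\]
and $\pm[\widehat F]=[\widehat S]-[E]$, where $E$ is the exceptional sphere. Extend $\mathfrak k$ to $\widetilde{\mathfrak k}$ with $\langle c_1(\widetilde{\mathfrak k}),E\rangle=\pm1$, choosing the sign so that $|\langle c_1(\widetilde{\mathfrak k}),\widehat F\rangle|=2G-2$. Let $\mathfrak t=\widetilde{\mathfrak k}|_{Y_0'}$.

By the composition law, $F^+_{V',\widetilde{\mathfrak k}}\circ F^+_{V,\widetilde{\mathfrak k}}$ is the sum of the maps $F^+_{\widetilde W,\mathfrak s}$ over those $\mathfrak s$ which agree with $\widetilde{\mathfrak k}$ on $V$ and on $V'$. By the blow-up formula, a term can be nonzero on $\zeta$ only if $\mathfrak s$ restricts to $\mathfrak k$ on $W$. The value of $c_1(\mathfrak s)$ on $\widehat F$ then forces $\mathfrak s=\widetilde{\mathfrak k}$. So the composite sends $\zeta$ to $c^+(\eta)\ne0$, and $F^+_V\colon HF^+(Y')\to HF^+(Y'_0,\mathfrak t)$ is nonzero.

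Its dual is the map $\mathbf{HF}^-(-Y_0',\mathfrak t)\to\mathbf{HF}^-(-Y')$ induced by $V$, where bold type denotes completion with respect to $U$. This map is therefore nonzero. Since $\mathfrak t$ is not torsion, $\mathbf{HF}^\infty(-Y'_0,\mathfrak t)=0$, and the connecting homomorphism $HF^+(-Y'_0,\mathfrak t)\to\mathbf{HF}^-(-Y'_0,\mathfrak t)$ is onto. Cobordism maps commute with connecting homomorphisms, so \eqref{eq:cap} is nonzero.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $S^*$ have genus $G\ge2$ and connected boundary. Let $F\subset S^*$ be a connected subsurface containing $\partial S^*$, with $\chi(F)\le-2$, such that $R=\overline{S^*\sm F}$ is nonempty and has no disc components. If $h$ is supported in $R$, then $\widehat c(\xi_{Th})\ne0$.
\end{lemma}

\begin{proof}
Write $h^{-1}$ as a product of Dehn twists in $R$, and delete the left-handed ones to obtain $\psi$. Then $Th$ is obtained from $T\psi^{-1}$ by inserting right-handed twists, which preserves nonvanishing of $\widehat c$ \cite[Theorem 4.2]{OS3}. So it suffices to verify the hypothesis of Lemma \ref{lem:legendrian} for $\psi$.

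For each component $R_j$ of $R$, the open book $(R_j,\psi|_{R_j})$ supports a Stein fillable manifold $(Y_j,\eta_j)$. The union of two pages is a convex surface divided by the binding. Let $R_j'$ be the positive page with a collar removed. As $R_j$ is not a disc, $R_j'$ contains a homologically essential simple closed curve, and this curve is non-isolating. Folding along it \cite[Section 5.3]{Hon} adds two parallel dividing curves inside $R_j'$. Now $\partial R'_j$ is non-isolating, and we Legendrian realize it \cite[Theorem 3.7]{Hon}. The resulting link $\Lambda_j$ misses the dividing set, so its contact framing is the page framing. The negative region of $R_j'$ is an annulus, so $rot(\Lambda_j)=\chi(R_j)$.

The surface $S^*$ is obtained from $R$ by attaching $r=-\chi(F)\ge2$ one-handles, on which $\psi$ is the identity. So $Y_\psi$ and its binding are obtained from $\bigsqcup_j(Y_j,\Lambda_j)$ by $r$ connected sums or self-connected sums of pairs. Perform these as Legendrian connected sums in Darboux balls. The resulting contact structure $\eta$ is Stein fillable, so $c^+(\eta)\ne0$. Each sum raises the total $tb$ by one and preserves the total rotation number; this is the local computation behind the connected sum formulas of \cite{EH}. We obtain a Legendrian representative of the binding with
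\[
tb=r,\qquad rot=\chi(R)=1-2G+r.
\]
After $r-2$ negative stabilizations it has $tb=2$ and $rot=3-2G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:twisting} we are done if $g$ is $1$-twisting, and in particular if $c(g)>1$. So let $g=Th$ with $c(h)=0$, and let $F$ be the outer piece.

Suppose $h$ is pseudo-Anosov on $F$. Collapse the inner boundary components of $F$ to marked points. By (F2) and (F3), $h^{-1}$ moves some arc in $F$ with both ends on $\partial S$ strictly to the left. The same holds in $S$, because $F\sm P$ is incompressible in $S\sm P$. By (F3) again, $h^{-1}$ moves some spoke of $S$ to the left. Hence $g$ is $1$-twisting.

Otherwise $h$ is periodic on $F$. Since $c(h)=0$, it is isotopic rel $\partial S$ to a map which is the identity on $F$. If $F$ contains a marked point, then $h$ fixes a spoke and $g$ is $1$-twisting.

If $F$ contains no marked point, then $\chi(F)<0$, and $F$ has at least two boundary components because $P\ne\emptyset$. Unless $F$ is a pair of pants, this gives $\chi(F)\le-2$. Form $S^*$ and $g^*=Th^*$ with $m\ge2$ large. Then $h^*$ is the identity on $F$, and no component of $\overline{S^*\sm F}$ is a disc. Lemmas \ref{lem:fixed} and \ref{lem:genus} give $\widehat t(K)\ne0$.
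\end{proof}

\section{Proof of Theorem \ref{thm:example}}

Let $g=\Delta^2\sigma_1^{-8}\sigma_3^{-8}$, with closure $K=K_1\cup\dots\cup K_4$. We prove that $\widehat t(K)=0$ by comparing two opposite Alexander multi-gradings of $\widetilde{CFK}(\mathcal H_g)$. The braid is pure, so this complex computes $\widehat{HFL}$.

\subsection{The generators}

Let $S$ be a round disc with marked points $p_1,\dots,p_4$ from left to right on the horizontal diameter. Let $a_i$ be a vertical chord between $p_i$ and $p_{i+1}$, with upper and lower halves $a_i^\pm$. Let $r_j$ be the vertical segment from $p_j$ down to $\partial S$. Counterclockwise along $\partial S$ one meets
\begin{equation}\label{eq:order}
r_1,\ a_1^-,\ r_2,\ a_2^-,\ r_3,\ a_3^-,\ r_4,\ a_3^+,\ a_2^+,\ a_1^+.
\end{equation}
For $i=1,3$, let $E_i$ be a round disc centered on $a_i$ which contains $p_i,p_{i+1}$ and misses the other chords. Then $g=T\,T_{\partial E_1}^{-4}T_{\partial E_3}^{-4}$. Since $T^{-1}g$ fixes $a_2$, we have $c(g)=1$.

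Each end of each arc $g(b_i)$ first makes one counterclockwise turn near $\partial S$. Inside $E_1$, the two halves of $g(b_1)$ make four clockwise turns and meet at the center. We draw this double spiral so that it is invariant under the rotation of $E_1$ by $\pi$. We do the same in $E_3$.

For $y\in g(b_i)$, let $v(y)\in\mathbb Z^4$ record the signed numbers of counterclockwise crossings of $r_1,\dots,r_4$ along $g(b_i)$, from either end to $y$. Put $v(x_i)=0$ and $v(\y)=\sum_{y\in\y}v(y)$. As in Lemma \ref{lem:A}, the multiplicities at $\z$ of a domain from $\y$ to $\y'$ are $v(\y)-v(\y')$. So the Alexander multi-grading of $\y$ is that of $\x$ minus $v(\y)$. By \cite[Section 7]{OST}, the $j$th grading of $\x$ is
\[
\tfrac12\big(sl(K_j)+lk(K_j,K\sm K_j)+1\big)=\tfrac12(-1-1+1)=-\tfrac12.
\]
Let $C_2$ and $C_3$ be the summands with $v=(0,0,0,0)$ and $v=(-1,-1,-1,-1)$, respectively. Their multi-gradings are opposite, so the symmetry of link Floer homology \cite[Section 8]{OS5} gives
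\begin{equation}\label{eq:symmetry}
\dim H_*(C_2)=\dim H_*(C_3).
\end{equation}

The intersection points have the following values of $v$.
\begin{itemize}
\item Outside $E_1\cup E_3$ all entries are nonnegative. By \eqref{eq:order}, a point there with $v=0$ is some $x_i$ or lies on $\beta_i\cap\alpha_j$ with $j<i$.
\item In $E_1$ the last two entries are $1$. The points whose first two entries agree are the points $y_j^\pm$, $0\le j\le3$, where the half spiral entering beside $a_1^\pm$ crosses $a_1^\pm$ after $j$ turns, and the center $y_4^+=y_4^-$. They have $v(y_j^\pm)=(1-j,1-j,1,1)$.
\item Likewise in $E_3$ the first two entries are $1$, and there are points $\bar y_j^\pm$ with $v=(1,1,1-j,1-j)$.
\item After removing empty bigons, $\alpha_2\cap\beta_2=\{x_2,u,\bar u,s\}$, with $v(u)=(1,1,0,0)$, $v(\bar u)=(0,0,1,1)$ and $v(s)=(1,1,1,1)$.
\end{itemize}
A generator with a component in exactly one of $E_1,E_3$ has a positive entry. A generator with no component in either, and no positive entry, must be $\x$. So, apart from $\x\in C_2$, the generators of $C_l$ for $l=2,3$ are
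\begin{align*}
\text{type 0:}&\quad (y_l^\pm,x_2,\bar y_l^\pm),\\
\text{type 1:}&\quad (y_{l+1}^\pm,u,\bar y_l^\pm),\quad (y_l^\pm,\bar u,\bar y_{l+1}^\pm),\\
\text{type 2:}&\quad (y_{l+1}^\pm,s,\bar y_{l+1}^\pm),
\end{align*}
with independent signs. Thus $\dim C_2=17$ and $\dim C_3=9$.

\subsection{The differential}

\begin{lemma}\label{lem:differential}
The generators of types $0$ and $1$ are cycles in $C_2/\langle\x\rangle$. The differential on $C_3$ is nonzero.
\end{lemma}

\begin{proof}
Let $D$ be a positive domain between two generators of types $0$, $1$ or $2$. By \eqref{eq:strips} it vanishes on the strips at $x_1$ and $x_3$. So $D=D_1+D_2+D_3$, where $\partial D_i\subset\alpha_i\cup\beta_i$, the chains $D_1$ and $D_3$ are supported in $E_1$ and $E_3$ and are determined by their corners, and $D_2$ is positive.

The curves $\alpha_2$ and $\beta_2$ cut $\Sigma$ into six regions. Two of them meet $\w$. The others are bigons $O_1\supset E_1$ and $O_3\supset E_3$, and two quadrilaterals $X$ and $X'$ containing the strips at $x_2$. The only positive $D_2$ from $s$ to $\bar u$ is $O_1$. The only ones from $u$ to $x_2$ are the embedded bigons $O_1+X$ and $O_1+X'$. No other nonzero positive $D_2$ starts at $u$, and none starts at $x_2$.

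We need three kinds of $D_1$.
\begin{enumerate}
\item[(a)] For $j\le 3$, the chain from $y_j^\pm$ to $y_j^\mp$ is nonzero, and the rotation of $E_1$ takes it to its negative. So it has a negative multiplicity.
\item[(b)] The chain from $y_{l+1}^\pm$ to $y_l^\pm$ is $-Z$, where $Z$ is the embedded disc bounded by one turn of the spiral and a segment of $a_1$.
\item[(c)] The chain from $y_3^\pm$ to $y_2^\mp$ is the sum of a chain $-Z$ and a chain of kind (a) supported in $Z$. So it has a multiplicity at most $-2$.
\end{enumerate}
The same statements hold for $D_3$.

Next let $O$ be any of $O_1$, $O_1+X$, $O_1+X'$. We claim that the annulus $O-Z$, which has index one, has an odd number of holomorphic representatives. Each of its boundary circles consists of an $\alpha$-arc and a $\beta$-arc. Representatives correspond to slits after which the two $\alpha$-arcs subtend equal conformal angles, as in \cite[Lemmas 9.3 and 9.4]{OS1}. The only obtuse corner is $y_l^\pm$, and the slits run outwards from it along $\alpha_1$ or $\beta_1$. The first ends on the outer $\beta$-arc, and as it gets there the inner and outer angles tend to $2\pi$ and $0$. The second ends on the outer $\alpha$-arc, and the limits are reversed. This proves the claim.

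By (a), there is no nonzero positive $D$ with $D_2=0$. Hence generators of type $0$ are cycles modulo $\x$. By (a) and (c), a nonzero positive $D$ starting at $(y_3^\pm,u,\bar y_2^\pm)$ ends at the type $0$ generator with the same signs, and it is $O_1+X-Z$ or $O_1+X'-Z$. These two contributions cancel. The generators containing $\bar u$ are handled in the same way.

Finally, in $C_3$ the only positive domain from $(y_4^+,s,\bar y_4^+)$ to $(y_3^+,\bar u,\bar y_4^+)$ is $O_1-Z$, and its count is odd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
By Lemma \ref{lem:differential}, $\dim H_*(C_3)\le7$, and the differential on $C_2/\langle\x\rangle$ has rank at most $4$. If $\x$ were not a boundary, the differential on $C_2$ would have that same rank. Then $\dim H_*(C_2)\ge17-8=9$, contradicting \eqref{eq:symmetry}. So $\widehat\theta(K)=\widehat t(K)=0$.

For $n>4$, replace $p_4$ by a tight cluster $p_4,\dots,p_n$, and again take $g=T\,T_{\partial E_1}^{-4}T_{\partial E_3}^{-4}$. Then $c(g)=1$. By \eqref{eq:strips}, the generators containing $x_4,\dots,x_{n-1}$ span a subcomplex, and positive domains between them vanish near these points and have no boundary on the new curves. This subcomplex is the complex of the $4$-braid, so $\x$ is again a boundary.

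It remains to prove the right-veering statement for $n=4$. A transverse link with a non-right-veering braid representative has an overtwisted branched double cover \cite[Section 3]{Pla}. So it suffices to show that the cover of $K$ is tight. It is supported by an open book whose page is a twice-holed torus. The monodromy is $T_{\delta_1}^{-8}T_{\delta_3}^{-8}$ composed with one right-handed twist about each boundary component. Here $\delta_1\cup\delta_3$ cuts the page into two pairs of pants, each containing one boundary component. Open books of this kind were studied by Van Horn-Morris \cite{VHM}; we give a direct argument.

Choose a Liouville form on the page which equals $s\,d\theta$ on annuli about $\delta_1$ and $\delta_3$, and represent $T_{\delta_1}^{-8}T_{\delta_3}^{-8}$ by shears of these annuli. On its mapping torus, the Thurston--Winkelnkemper form has Reeb field tangent to the tori $\{s=\text{const}\}$ over the annuli, and tangent to the circle fibers over the pairs of pants. The two boundary twists are realized by filling in solid tori over which this circle fibration extends, with the binding components as regular fibers. The form extends with the fibers as Reeb orbits, and it is supported by the open book.

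Each filled piece is a copy of $T^2\times I$. So the cover is a torus bundle, and every closed Reeb orbit is essential in a torus fiber. In particular no orbit is contractible, and the contact structure is tight by Hofer's theorem \cite{Hof}.
\end{proof}

\begin{thebibliography}{HKM09b}

\bibitem[Bal08]{Bal} J.~A. Baldwin. Comultiplicativity of the Ozsv\'ath--Szab\'o contact invariant. \emph{Math. Res. Lett.}, 15:273--287, 2008.

\bibitem[BVV13]{BVV} J.~A. Baldwin, D.~S. Vela-Vick and V.~V\'ertesi. On the equivalence of Legendrian and transverse invariants in knot Floer homology. \emph{Geom. Topol.}, 17:925--974, 2013.

\bibitem[EH03]{EH} J.~Etnyre and K.~Honda. On connected sums and Legendrian knots. \emph{Adv. Math.}, 179:59--74, 2003.

\bibitem[FH19]{FH} P.~Feller and D.~Hubbard. Braids with as many full twists as strands realize the braid index. \emph{J. Topol.}, 12:1069--1092, 2019.

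\bibitem[FM12]{FM} B.~Farb and D.~Margalit. \emph{A primer on mapping class groups}. Princeton University Press, 2012.

\bibitem[Ghi06]{Ghi} P.~Ghiggini. Ozsv\'ath--Szab\'o invariants and fillability of contact structures. \emph{Math. Z.}, 253:159--175, 2006.

\bibitem[HKM07]{HKM1} K.~Honda, W.~Kazez and G.~Mati\'c. Right-veering diffeomorphisms of compact surfaces with boundary. \emph{Invent. Math.}, 169:427--449, 2007.

\bibitem[HKM08]{HKM2} K.~Honda, W.~Kazez and G.~Mati\'c. Right-veering diffeomorphisms of compact surfaces with boundary II. \emph{Geom. Topol.}, 12:2057--2094, 2008.

\bibitem[HKM09a]{HKM3} K.~Honda, W.~Kazez and G.~Mati\'c. On the contact class in Heegaard Floer homology. \emph{J. Differential Geom.}, 83:289--311, 2009.

\bibitem[HKM09b]{HKM4} K.~Honda, W.~Kazez and G.~Mati\'c. The contact invariant in sutured Floer homology. \emph{Invent. Math.}, 176:637--676, 2009.

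\bibitem[HM18]{HM} M.~Hedden and T.~Mark. Floer homology and fractional Dehn twists. \emph{Adv. Math.}, 324:1--39, 2018.

\bibitem[Hof93]{Hof} H.~Hofer. Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three. \emph{Invent. Math.}, 114:515--563, 1993.

\bibitem[Hon00]{Hon} K.~Honda. On the classification of tight contact structures I. \emph{Geom. Topol.}, 4:309--368, 2000.

\bibitem[IK19]{IK} T.~Ito and K.~Kawamuro. Quasi-right-veering braids and nonloose links. \emph{Algebr. Geom. Topol.}, 19:2989--3032, 2019.

\bibitem[Lip06]{Lip} R.~Lipshitz. A cylindrical reformulation of Heegaard Floer homology. \emph{Geom. Topol.}, 10:955--1096, 2006.

\bibitem[LOSS09]{LOSS} P.~Lisca, P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o. Heegaard Floer invariants of Legendrian knots in contact three-manifolds. \emph{J. Eur. Math. Soc.}, 11:1307--1363, 2009.

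\bibitem[OS04a]{OS1} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks and topological invariants for closed three-manifolds. \emph{Ann. of Math.}, 159:1027--1158, 2004.

\bibitem[OS04b]{OS2} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic triangle invariants and the topology of symplectic four-manifolds. \emph{Duke Math. J.}, 121:1--34, 2004.

\bibitem[OS05]{OS3} P.~Ozsv\'ath and Z.~Szab\'o. Heegaard Floer homology and contact structures. \emph{Duke Math. J.}, 129:39--61, 2005.

\bibitem[OS06]{OS4} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic triangles and invariants for smooth four-manifolds. \emph{Adv. Math.}, 202:326--400, 2006.

\bibitem[OS08]{OS5} P.~Ozsv\'ath and Z.~Szab\'o. Holomorphic disks, link invariants and the multi-variable Alexander polynomial. \emph{Algebr. Geom. Topol.}, 8:615--692, 2008.

\bibitem[OSS15]{OSS} P.~Ozsv\'ath, A.~Stipsicz and Z.~Szab\'o. \emph{Grid homology for knots and links}. American Mathematical Society, 2015.

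\bibitem[OST08]{OST} P.~Ozsv\'ath, Z.~Szab\'o and D.~Thurston. Legendrian knots, transverse knots and combinatorial Floer homology. \emph{Geom. Topol.}, 12:941--980, 2008.

\bibitem[Pla18]{Pla} O.~Plamenevskaya. Braid monodromy, orderings and transverse invariants. \emph{Algebr. Geom. Topol.}, 18:3691--3718, 2018. Section numbers refer to arXiv:1509.01732.

\bibitem[TN18]{TN} L.~Tovstopyat-Nelip. On the transverse invariant and braid dynamics. arXiv:1805.08163, 2018.

\bibitem[Tru26]{Tru} L.~Truong. On the Upsilon invariant and the Baldwin--Vela-Vick $b$-invariant of fibered knots. arXiv:2610.33280, 2026.

\bibitem[VHM07]{VHM} J.~Van Horn-Morris. \emph{Constructions of open book decompositions}. PhD thesis, University of Texas at Austin, 2007.

\end{thebibliography}

\end{document}
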